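# The second-order term in the low-SNR capacity of a channel that heats up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Lapidoth and Sotiriadis showed that the Gaussian channel that heats up has capacity per unit cost $(1+\alpha)/2$, with or without feedback. We determine the next term of the low-SNR expansion of capacity, including its constant, for every nonincreasing summable heat profile, both with and without feedback. For arbitrary summable profiles we determine this term up to a factor $O(\log\log(1/\mathrm{SNR}))$. For exponential cooling the two constants differ, so feedback strictly increases capacity at every sufficiently small SNR.

## 1. Introduction and results

The channel of [1] is
$$Y_k=X_k+\sqrt{1+\theta_k}\,U_k,\qquad \theta_k=\sum_{1\le j<k}\alpha_{k-j}X_j^2 .$$
The $U_k$ are i.i.d. standard Gaussian. The *profile* $(\alpha_\nu)_{\nu\ge1}$ is nonnegative, with $0<\alpha:=\sum_\nu\alpha_\nu<\infty$. We put $\alpha_\nu=0$ for $\nu\le0$. Codes of length $n$ satisfy $\sum_{k\le n}\mathbb EX_k^2\le nP$. The ambient noise variance is normalized to one, so $P$ is the SNR.

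Write the capacities without and with feedback, in nats, as
$$C(P)=\tfrac P2\,(1+\alpha-\Delta),\qquad C_{\rm FB}(P)=\tfrac P2\,(1+\alpha-\Delta_{\rm FB}).$$

### Previous results

The main theorem of [1], which is Theorem 2 of the journal version [2], gives
$$0\le\Delta_{\rm FB}\le\Delta\to0\qquad(P\to0).$$
No rate of convergence is stated there. The converse, $C_{\rm FB}\le\frac12\log(1+(1+\alpha)P)$, gives only $\Delta_{\rm FB}=\Omega(P)$. I know of no sharper low-SNR result for this channel, and of no earlier proof that feedback can increase its capacity.

For a different channel, memoryless noncoherent Rayleigh fading, convergence to the capacity per unit cost is known to be logarithmically slow [4, 5].

### New results

Throughout,
$$L=\log\frac1P,\quad \ell=\log L,\quad E_*=\frac{2L}{1+\alpha},\quad \kappa=\frac{1+\alpha}{2\alpha},\quad F(E)=\sum_{\nu\ge1}\log(1+\alpha_\nu E).$$
Thus $\kappa\alpha E_*=L$. The function $F$ is increasing, concave and unbounded, and $F(E)=o(E)$ by dominated convergence. Asymptotic notation refers to $P\to0$ unless stated otherwise.

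**Theorem 1 (all profiles).** Let $E_0=L/(\ell\max_\nu\alpha_\nu)$. Then
$$(1-o(1))\max\Big\{\frac{\alpha\ell^2}{L},\ \frac{F(E_*)}{E_*}\Big\}\le\Delta_{\rm FB}\le\Delta\le(1+o(1))\frac{F(E_0)}{E_0}.$$
The ratio of the outer terms is $O(\ell)$.

For nonincreasing profiles, the physically natural class singled out in [1], we obtain exact asymptotics. For a finitely supported sequence $q\ge0$ put $|q|=\sum_jq_j$ and $\theta_k[q]=\sum_j\alpha_{k-j}q_j$. Define
$$g(a,t)=\frac{a}{2(1-t)}-\frac12\log(1-t),\qquad \Lambda(q)=\sum_kg(q_k,\theta_k[q]),$$
with $g=\infty$ for $t\ge1$. For $0<x<1$ let
$$\Gamma_m(x)=\sup_{\operatorname{supp}q\subset[1,m]}\Big\{\frac{(1+\alpha)|q|}{2x}-\Lambda(q)\Big\},$$
$$\mu(x)=\lim_{m\to\infty}\frac m{\Gamma_m(x)},\qquad \mu_{\rm FB}(x)=\frac1\kappa\log\frac1{1-x}.$$
A subscript $\bullet$ stands for either case, without or with feedback.

**Theorem 2 (exact second-order term).** For every nonincreasing profile,
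$$\boxed{\ \Delta_\bullet\ \sim\ \Phi_\bullet:=\inf_{0<x<1}\frac{F(xE_*)+\ell^2\mu_\bullet(x)}{xE_*}\ }$$

**Corollary 3.** Suppose the profile is nonincreasing and $\lambda=\lim_\nu\nu^{-1}\log(1/\alpha_\nu)$ exists in $[0,\infty]$.

1. If $\lambda=\infty$, which includes finite memory, then $\Delta\sim\Delta_{\rm FB}\sim\alpha\ell^2/L$.

2. If $0<\lambda<\infty$, put $b=\kappa/(2\lambda)$. Then
$$\Delta\sim K\,\frac{\alpha\ell^2}L,\qquad \Delta_{\rm FB}\sim K_{\rm FB}\,\frac{\alpha\ell^2}L .$$
Here $K=\inf_x(b+\kappa\mu(x))/x$, and $K_{\rm FB}>1$ solves $K_{\rm FB}-1-\log K_{\rm FB}=b$. Moreover
$$K_{\rm FB}<(1+b^{1/2})^2\le K\le(1+b^{1/3})^3 .$$
Hence **$C_{\rm FB}(P)>C(P)$ for all sufficiently small $P>0$.**

3. If $\lambda=0$, then $\Delta\sim\Delta_{\rm FB}\sim F(E_*)/E_*$. For $\alpha_\nu\sim c\nu^{-s}$ with $s>1$, this is asymptotic to $\frac{\pi c^{1/s}}{\sin(\pi/s)}E_*^{1/s-1}$.

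For example, $\alpha_\nu=2^{-\nu}$ gives $K_{\rm FB}\approx2.72$ and $K>3.41$. The constant $K$ is given by a deterministic variational formula, which I do not evaluate in closed form.

Informally, good codes send rare bursts, and the position of a burst carries about $L$ nats. Received energy above $2L$ is wasted. To make such waste rare, a burst of energy $xE_*$ must be spread over $\mu_\bullet(x)\ell$ slots. Each slot contributes $\ell$ to the loss, and the subsequent cooling contributes $F(xE_*)$. Feedback helps because the transmitter can stop when the received energy grows too fast.

On–off signalling and the divergence decomposition in Section 4 come from [3] and [1]. The pulse scale $L/\ell$ is familiar from the fading literature [4, 5]. We also use threshold decoding, exponential tilting and the Donsker–Varadhan inequality, all of which are standard.

In the proofs, $\varepsilon\in(0,1/10)$ is fixed as $P\to0$. Implied constants may depend on the profile and on fixed parameters, but never on the code or its length.

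## 2. Preliminaries

**Lemma 4.** Let the profile be nonincreasing.

(a) $\Lambda$ is superadditive. The limit $\mu(x)$ exists, equals $\sup_m m/\Gamma_m(x)$, and is nondecreasing in $x$. Also
$$\frac x\kappa\le\mu_{\rm FB}(x)<\frac{x}{\kappa(1-x)}\le\mu(x)\le\frac{x}{\kappa(1-\sqrt x)^2}.\tag{1}$$

(b) Let $\mathcal X=\{(1-\varepsilon)^i:1\le i\le i_0\}$, with least element $x_0$ so small that $\mu(x)\le(1+\varepsilon)x/\kappa$ for $x\le x_0$. For every $c>0$ and every nonnegative, nondecreasing, concave $f$ on $[0,1]$,
$$(1-\varepsilon)\min_{x\in\mathcal X}\frac{f(x)+c\mu_\bullet(x)}x\le\inf_{0<x<1}\frac{f(x)+c\mu_\bullet(x)}x .$$

*Proof.* (a) The power series of $g$ has nonnegative coefficients and no constant term. So $g$ and $\Lambda$ are superadditive, and $\Gamma_m$ is subadditive in $m$. If $\Lambda(q)<\infty$, then $\theta_k[q]<1$ and $q_j\le1/\alpha_1$. Thus $\Gamma_m$ is finite and Fekete's lemma applies. Monotonicity in $x$ is clear.

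For such $q$ supported in $[1,m]$, as $m\to\infty$,
$$\alpha|q|=\sum_k\theta_k[q]\le m+\alpha_1^{-1}\sum_{i=1}^m\sum_{\nu\ge i}\alpha_\nu=m+o(m).$$
Since $\Lambda(q)\ge(1+\alpha)|q|/2$, we get $\Gamma_m\le\kappa(1/x-1)(m+o(m))$.

Conversely, take $q_j=y/\alpha$ on $[1,m]$, with $y=1-\sqrt x$. The bound $g(a,t)\le(a+t)/(2(1-t))$ gives $\Lambda(q)\le m\kappa y/(1-y)$. Hence $\Gamma_m\ge m\kappa(1-\sqrt x)^2/x$. The other inequalities in (1) are elementary.

(b) If $x\ge x_0$, round $x$ down to $\mathcal X$. The numerator does not increase, and the denominator is multiplied by at least $1-\varepsilon$. If $x<x_0$, replace it by $x_0$, using that $f(x)/x$ is nonincreasing and $\mu_\bullet(x)/x\ge1/\kappa$. ∎

By (1), $\Phi_\bullet\ge\max\{\alpha\ell^2/L,\ F(E_*)/E_*\}$. Taking $x$ near $0$, respectively near $1$, shows that along any sequence $P\to0$,
$$\frac{F(E_*)}{\ell^2}\to0\ \Rightarrow\ \Phi_\bullet\sim\frac{\alpha\ell^2}L,\qquad\quad \frac{F(E_*)}{\ell^2}\to\infty\ \Rightarrow\ \Phi_\bullet\sim\frac{F(E_*)}{E_*}.\tag{2}$$

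*Proof of Corollary 3 from Theorem 2.* Comparison with geometric sequences gives $F(E)/\log^2E\to1/(2\lambda)$. Parts 1 and 3 follow from (2). The power-law constant comes from a Riemann sum for $\int_0^\infty\log(1+t^{-s})\,dt=\pi/\sin(\pi/s)$.

In part 2, Lemma 4(b) lets us pass to the limit inside the infimum:
$$\Phi_\bullet\sim\frac{\alpha\ell^2}L\,\inf_x\frac{b+\kappa\mu_\bullet(x)}x .$$
Differentiation gives the equation for $K_{\rm FB}$, with minimizer $x=1-1/K_{\rm FB}$. The functions $b/x+1/(1-x)$ and $b/x+(1-\sqrt x)^{-2}$ attain the minima $(1+b^{1/2})^2$ and $(1+b^{1/3})^3$. The stated inequalities now follow from (1). ∎

Next let $T=\frac12\sum_kV_k^2$, where the $V_k\sim\mathcal N(u_k,v_k)$ are independent. For $s>0$ with $s\sup_kv_k<1$,
$$\log\mathbb Ee^{sT}=\sum_kg(su_k^2,sv_k)\le\frac{s\,\mathbb ET}{1-s\sup_k v_k},\qquad \mathbb E(T-a)^+\le s^{-1}e^{-sa}\,\mathbb Ee^{sT}.\tag{3}$$
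Put $\psi(t)=\mathbb E(U^2/2-t)^+$ for a standard Gaussian $U$. This function is positive and decreasing, and $\log\psi(t)\sim-t$ as $t\to\infty$.

**Lemma 5.**

(a) If $V\sim\mathcal N(u,v)$, $v\ge\theta>0$ and $r\ge0$, then $\mathbb E(V^2/2-r)^+\ge\theta\,\psi(r/\theta)$.

(b) If $0<r\le L$, $\sup_k v_k\le(1+o(1))r/\ell$ and $\mathbb ET=o(L)$, then $\mathbb E(T-r-2\varepsilon L)^+\le L^{-\varepsilon/2}$ for small $P$.

(c) There is $c_\varepsilon>0$, depending only on $\varepsilon$, such that for every finite family with positive variances and every $a>0$,
$$\mathbb P\big(T\ge(1-\varepsilon)a\big)\ge c_\varepsilon\inf_{s\ge0}e^{-s(1+\varepsilon)a}\,\mathbb Ee^{sT}.$$

*Proof.* (a) The expectation is even and convex in $u$, so it is smallest at $u=0$. There it increases with $v$.

(b) Apply (3) with $s=\ell/(r+\varepsilon L)$. Then $\log\mathbb Ee^{sT}=o(\ell)$, $s^{-1}\le L$, and $s(r+2\varepsilon L)\ge\ell+\varepsilon\ell/(1+\varepsilon)$.

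(c) We first show that, with $t=\mathbb ET$,
$$\mathbb P(|T-t|\le\varepsilon t)\ge c_\varepsilon .\tag{4}$$
We have $\operatorname{Var}(V_k^2/2)\le v_k\mathbb EV_k^2$. So the terms with $v_k\le\varepsilon^2t/16$ have total variance at most $\varepsilon^2t^2/8$. Their sum is within $\varepsilon t/2$ of its mean with probability at least $1/2$.

There are at most $32/\varepsilon^2$ other terms. For each, up to sign, $V_k/(\mathbb EV_k^2)^{1/2}=\cos\vartheta+U\sin\vartheta$ with $0<\vartheta\le\pi/2$. The event $|U-\tan(\vartheta/2)|\le\varepsilon/6$ has probability bounded below in terms of $\varepsilon$ alone. On it, $|V_k^2/\mathbb EV_k^2-1|\le\varepsilon/2$. Independence gives (4).

If $t\ge a$, then (4) proves (c). Otherwise tilt the law by $e^{sT}$. The coordinates remain independent Gaussians, and the tilted mean of $T$ increases continuously to infinity as $s\uparrow1/\max_kv_k$. Choose $s$ so that this mean is $a$. Applying (4) to the tilted law and changing measure back gives
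$$\mathbb P(|T-a|\le\varepsilon a)\ge c_\varepsilon e^{-s(1+\varepsilon)a}\,\mathbb Ee^{sT}.\qquad∎$$

## 3. Achievability

### 3.1 The decoder

Assign to each message $J$ independent Bernoulli$(\delta)$ symbols $B_j$. Given positive functions $\varphi_j$ of the channel output, give the message the score
$$\sum_{j\le J}(B_j\log\varphi_j-\delta\varphi_j).$$
The symbols of a wrong message are independent of the output, and $(1-\delta+\delta\varphi)e^{-\delta\varphi}\le1$. So a wrong score exceeds $t$ with probability at most $e^{-t}$.

Suppose that, for each $R'<R$, the true score exceeds $JR'$ with probability tending to one as $J\to\infty$. Then threshold decoding achieves every rate below $R$ nats per symbol $B_j$. For the power constraint it suffices that the total energy is at most $nP$ with probability tending to one, because the encoder can fall silent rather than exceed $nP$. Averaging then yields a deterministic code.

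For $0<\eta\le1$, let $z(Y;X,\theta)$ be the density of $\mathcal N(X,1+\eta+\theta)$ divided by that of $\mathcal N(0,1+\eta)$, evaluated at $Y$. For $0\le\eta'\le\eta$ the following hold.

* **(Z1)** If $Y\sim\mathcal N(0,1+\eta')$, then $\mathbb Ez\le1$. Indeed, $z$ is convex in $Y$ and has mean one when $\eta'=\eta$.
* **(Z2)** If $Y=X+\sqrt{1+\eta'+\theta}\,U$, then
$$2\mathbb E\log z=\frac{X^2}{1+\eta}+\frac{\theta(1+\eta'+\theta)}{(1+\eta)(1+\eta+\theta)}-\log\Big(1+\frac\theta{1+\eta}\Big)\ge\frac{X^2+\theta}{(1+\eta)^2}-\log(1+\theta).$$
The last expression is nonpositive if $X=0$ and $\theta\le\eta$.
* **(Z3)** In the setting of (Z2), $\log z\le Y^2/2$. If $X=0$, then also $\log z\le\theta U^2/2$.

We always take $\varphi=\min\{\max\{Z,1\},e^{(1-\varepsilon)L}\}$, where $Z$ is a product of factors $z$. Thus $\varphi\le1+Z$ and
$$\log\varphi\ge\log Z-\big(\log Z-(1-\varepsilon)L\big)^+ .\tag{5}$$

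### 3.2 The upper bound in Theorem 1

Put $E=(1-3\varepsilon)E_0$, $\eta=L^{-2}$ and $S=\{\nu:\alpha_\nu E>\eta\}$, so that $|S|=O(L^3)$. Send $X_j=\sqrt E\,B_j$ with $\delta<P/E$, followed by $\max S$ zeros. Use
$$Z_j=z(Y_j;\sqrt E,0)\prod_{\nu\in S}z(Y_{j+\nu};0,\alpha_\nu E).$$

Couple this system with the stationary one driven by two-sided i.i.d. $(B_j,U_j)$. At times $k\le J$ the heats differ by at most $E\sum_{\nu\ge k}\alpha_\nu$, which tends to zero as $k\to\infty$. Also, $\varphi_j$ is a bounded continuous function of finitely many outputs. By the ergodic theorem, the true score divided by $J$ therefore converges in probability to the stationary mean
$$\delta\big(\mathbb E[\log\varphi_0\mid B_0=1]-\mathbb E\varphi_0\big).$$

Call $(B_j)_{j\ne0}$ *clean* if these pulses put no input, and heat at most $\eta$, in each slot of $S\cup\{0\}$. By Markov's inequality this fails with probability at most $(|S|+1)(\delta+\alpha P/\eta)\le PL^{O(1)}$. By (Z1),
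$$\mathbb E\varphi_0\le2+PL^{O(1)}e^{(1-\varepsilon)L}\le3.$$

Condition on $B_0=1$ and on a clean configuration. By (Z3),
$$\log Z_0\le\tfrac12Y_0^2+\tfrac12\sum_{\nu\in S}\alpha_\nu EU_\nu^2 .$$
Lemma 5(b) with $r=(1-3\varepsilon)L$ shows that the last term in (5) has mean $o(1)$. By (Z2), adding the nonpositive terms for $\nu\notin S$, we have $2\mathbb E\log Z_0\ge(1+\alpha)E-F(E)-o(1)$.

Since $\log\varphi_0\ge0$ always, letting $\delta\uparrow P/E$ gives
$$\Delta\le\frac{F(E)+O(1)}E\le\frac{1+o(1)}{1-3\varepsilon}\cdot\frac{F(E_0)}{E_0}.$$
Now let $\varepsilon\to0$. ∎

### 3.3 Bursts

For the rest of Section 3 the profile is nonincreasing. A *burst* is a rule $X_k=X_k(Y_1,\dots,Y_{k-1})$ with $X_k=0$ for $k>m$, whose energy never exceeds $E$. We assume $m=O(\ell)$, $E\le E_*$ and $E=\Omega(L)$.

Use blocks of length $N=2\lceil L^3\rceil$, and run the burst in block $j$ exactly when $B_j=1$. The residual heat $\eta_k$ that earlier blocks put in slot $k$ of a block satisfies
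$$\eta_k\le E\sum_{i\ge1}\alpha_{iN/2}\le\eta:=2\alpha E_*/N=O(L^{-2}).$$
Let $Z=\prod_{k\le N}z(Y_k;X_k,\theta_k)$. Here $X_k$ and $\theta_k$ are the inputs and own heat that the burst rule produces from the outputs of the block. The receiver can compute them whether or not the burst was sent.

**Lemma 6.** Suppose that, uniformly over deterministic $\eta_k\in[0,\eta]$, a transmitted burst has mean energy $(1-o(1))E$ and satisfies
$$\mathbb E\big(\log Z-(1-\varepsilon)L\big)^+=O(\ell).\tag{6}$$
Then $\Delta_{\rm FB}\le(1+o(1))\big(F(E)+m\ell+O(\ell)\big)/E$. If the burst ignores the outputs, the same bound holds for $\Delta$.

*Proof.* Let $E_-$ and $E_+$ be the infimum and supremum of the mean energy over residual heats. By the chain rule, the law of the first $m$ outputs has divergence at most $m\eta^2/4$ from its law with no residual heat. Pinsker's inequality gives $E_+-E_-=O(E\eta\sqrt m)=o(1)$.

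Condition on earlier blocks, which fixes the $\eta_k$. In an idle block, iterating (Z1) gives $\mathbb EZ\le1$. For $\delta<NP/E_+$ we therefore have $\mathbb E\varphi\le2+\delta e^{(1-\varepsilon)L}\le3$.

In an active block, $\theta_k\le\eta$ for $k>N$. So (Z2) gives
$$2\mathbb E\log Z\ge\frac{(1+\alpha)E_-}{(1+\eta)^2}-\mathbb E\sum_{k\ge1}\log(1+\theta_k).$$
Since $\theta_{m+\nu}\le\alpha_\nu E$, the last sum is at most $m\log(1+\alpha_1E)+F(E)$.

By (5) and (6), each score increment has conditional mean at least
$$\tfrac\delta2\big[(1+\alpha)E_+-F(E)-m\ell-O(\ell)\big].$$
Each block energy has conditional mean at most $\delta E_+$. Both quantities are bounded for fixed $P$, so the martingale law of large numbers applies. Divide by $N$ and let $\delta\uparrow NP/E_+$. ∎

Fix $x\in(0,1)$. We construct bursts satisfying Lemma 6 with
$$E\ge(1-4\varepsilon-o(1))\,xE_*,\qquad E\le xE_*,\qquad m=\mu_\bullet(x)\ell+O(1).$$
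Applying this to the finitely many $x\in\mathcal X$, using Lemma 4(b) and letting $\varepsilon\to0$ then proves
$$\Delta_\bullet\le(1+o(1))\Phi_\bullet.\tag{7}$$

**Without feedback.** Let $m=\lceil\mu(x)\ell\rceil$, so that $\Gamma_m(x)\ge\ell$. Choose $q$ supported in $[1,m]$ with $(1+\alpha)|q|/(2x)-\Lambda(q)\ge\ell-1$. Put $E=(1-2\varepsilon)xE_*$ and $s=|q|/E$, and send $X_k=\sqrt{q_k/s}$. Then
$$s(1-2\varepsilon)L-\Lambda(q)\ge\ell-1,\qquad\text{and hence}\qquad s\ge(\ell-1)/L.$$
The variable $T=\frac12\sum_{k\ge1}(X_k+\sqrt{\theta_k}U_k)^2$ has $\log\mathbb Ee^{sT}=\Lambda(q)$. By (3), $\mathbb E(T-(1-2\varepsilon)L)^+=o(1)$.

Since $|Y_k-X_k-\sqrt{\theta_k}U_k|\le\sqrt2|U_k|$, (Z3) gives
$$\log Z\le(1+\varepsilon)T+(1+1/\varepsilon)\sum_{k\le m}U_k^2 .$$
As $(1+\varepsilon)(1-2\varepsilon)\le1-\varepsilon$, this proves (6).

**With feedback.** Put
$$m=\lfloor\mu_{\rm FB}(x)\ell\rfloor,\qquad r_k=(1-4\varepsilon)Le^{-\kappa k/\ell},\qquad p_k=\frac{r_k}{\alpha\ell}\quad(1\le k\le m).$$
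Then $E:=|p|\sim(1-4\varepsilon)xE_*$ and $\kappa\alpha\sum_{j\le k}p_j\le r_0-r_k$.

Let $T_k=\frac12\sum_{j\le k}Y_j^2$. Send $X_k=\sqrt{p_k}$ up to and including the time $\tau$, defined as the first $k\le m$ with
$$T_k>r_0-r_k+\varepsilon L,$$
or as $m$ if there is none. Send zeros afterwards.

For the unstopped schedule, $\mathbb ET_k\le r_0-r_k+m$ and $\operatorname{Var}T_m=O(L^2/\ell)$. Kolmogorov's maximal inequality gives $\mathbb P(\tau<m)=O(1/\ell)$. So the mean energy is $(1-o(1))E$.

For each deterministic $k\le m$, let $\theta^{(k)}=\theta[p\mathbf 1_{[1,k]}]$ and
$$R_k=\tfrac12\Big(\sqrt{p_k}+\sqrt{1+\eta_k+\theta_k^{(k)}}\,U_k\Big)^2+\tfrac12\sum_{j>k}\theta_j^{(k)}U_j^2 .$$
By (Z3), $\log Z\le T_{\tau-1}+R_\tau$. By the stopping rule, $T_{\tau-1}\le r_0-r_\tau+\varepsilon L$. Hence
$$\big(\log Z-(1-\varepsilon)L\big)^+\le\sum_{k\le m}(R_k-r_k-2\varepsilon L)^+ .\tag{8}$$

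For $j\ge k$, split the pulses $i\le k$ according to whether $k-i\le\sqrt\ell$. This gives
$$\theta_j^{(k)}\le\alpha p_ke^{\kappa/\sqrt\ell}+\frac{p_k}{1-x}\sum_{\nu>\sqrt\ell}\alpha_\nu=(1+o(1))\frac{r_k}\ell .$$
Also $\mathbb ER_k\le1+p_1\big(1+\sum_{i=0}^m\sum_{\nu\ge i}\alpha_\nu\big)=o(L)$. Both estimates are uniform in $k$, and $r_k\ge(1-x)r_0$. By Lemma 5(b), the right side of (8) has mean at most $mL^{-\varepsilon/2}=o(1)$. This proves (6), and with it (7). ∎

## 4. The converse for arbitrary profiles

Take any code of length $n$, possibly with feedback. Continue to run the channel with $X_k=0$ for $k>n$. Define
$$\mathcal E=\mathbb E\sum_kX_k^2,\qquad H=\mathbb E\sum_{k\ge1}\log(1+\theta_k),\qquad D_k=\mathbb E\,D\big(P_{Y_k|Y_1^{k-1}}\,\|\,\mathcal N(0,1)\big).$$
Given the message $M$ and $Y_1^{k-1}$, the output $Y_k$ is $\mathcal N(X_k,1+\theta_k)$. Conditioning "on the past" below means conditioning on $(M,Y_1^{k-1})$. By the chain rule and $\theta\ge\log(1+\theta)$,
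$$2I(M;Y_1^{2n})=\sum_{k\le2n}\Big(\mathbb E\big[X_k^2+\theta_k-\log(1+\theta_k)\big]-2D_k\Big)\le(1+\alpha)\mathcal E-H-2\sum_{k\le2n}D_k .$$
By Fano's inequality this gives $\Delta_\bullet\ge0$.

Put $\gamma=\Delta_\bullet+L^{-2}$, which is $o(1)$ by Section 3.2. Again by Fano's inequality, for each small $P$ there is a code of the relevant class with $n\ge L$ and $2I(M;Y_1^n)\ge nP(1+\alpha-\gamma)$. Fix such a code. Then
$$\mathcal E=(1-o(1))nP,\qquad H+2\sum_{k\le2n}D_k\le\gamma nP.\tag{9}$$
It remains to bound $H$ from below. The term $L^{-2}$ is negligible in all the bounds we prove.

For $W\subset[1,2n]$ define
$$a_k=\tfrac12(X_k^2+\theta_k),\qquad T_W=\tfrac12\sum_{k\in W}Y_k^2,\qquad \xi_W=\max_{t\ge0}\sum_{k\in W,\,k\le t}\big(a_k-\tfrac12Y_k^2\big).$$

**Lemma 7.** Let $1\le N=o(L)$. There are nonnegative numbers $\beta_k,\omega_k,\omega'_k$ with $\sum_k\beta_k=O(\gamma nP)$ and $\sum_k(\omega_k+\omega_k')=o(nP)$ such that every $W\subset[1,2n]$ with $|W|\le N$ satisfies:

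(a) $\mathbb E(T_W-(1+\varepsilon)L)^+\le\sum_{k\in W}\beta_k$.

(b) $\mathbb E(\xi_W-\varepsilon L)^+\le\sum_{k\in W}\omega_k$.

(c) If $W\subset[1,n]$ and $S_W=\sum_{k\in W}X_k^2$, then $\mathbb E\big[S_W\mathbf 1\{S_W>(1+\varepsilon)E_*\}\big]\le\sum_{k\in W}\omega_k'$.

*Proof.* (a) Let $Q$ be the standard Gaussian product law on $W$. The chain rule and convexity of divergence give $D(P_{Y_W}\|Q)\le\sum_{k\in W}D_k$. Put $c=(1+\varepsilon/2)/(1+\varepsilon)$ and $f=c(T_W-(1+\varepsilon)L)^+$. For small $P$,
$$\mathbb E_Qe^f\le1+(1-c)^{-N/2}P^{1+\varepsilon/2}\le1+P^{1+\varepsilon/3}.$$
The Donsker–Varadhan inequality, $\mathbb Ef\le D(P_{Y_W}\|Q)+\log\mathbb E_Qe^f$, proves (a) with $\beta_k=2(D_k+P^{1+\varepsilon/3})$.

(b) Fix $\zeta>0$, and call $k$ *wild* if $\theta_k>\zeta L$. For wild $k$, Lemma 5(a) and Jensen's inequality give
$$\mathbb E\big[(Y_k^2/2-2L)^+\mid\text{past}\big]\ge\max\{\zeta L\psi(2/\zeta),\ a_k-2L\}\ge a_k/C_\zeta$$
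for a constant $C_\zeta$. By (a) with $W=\{k\}$, we get $\mathbb E[a_k\mathbf 1\{k\text{ wild}\}]\le C_\zeta\beta_k$.

Consider the martingale with increments $a_k+\frac12-\frac12Y_k^2$ at those $k\in W$ that are not wild and have $a_k\ge1$, and zero increments elsewhere. This selection is determined by the past. The conditional variances are at most $3(1+\zeta L)a_k$. By Doob's inequality, the maximal absolute value $M^*$ of the martingale satisfies
$$\mathbb E(M^*)^2\le12(1+\zeta L)\sum_{k\in W}\mathbb Ea_k .$$

We have $\xi_W\le N+M^*+\sum_{k\in W\text{ wild}}a_k$, with $N\le\varepsilon L/2$. Also $(M^*-\varepsilon L/2)^+\le(M^*)^2/(2\varepsilon L)$. So (b) holds with
$$\omega_k=C_\zeta\beta_k+6\varepsilon^{-1}(\zeta+1/L)\,\mathbb Ea_k .$$
Their sum is $O(C_\zeta\gamma+\zeta+1/L)\,nP$. This is $o(nP)$ if $\zeta\to0$ slowly enough.

(c) Choose a fixed $d$ with $1+\sum_{\nu\le d}\alpha_\nu\ge(1+\alpha)\frac{1+\varepsilon/2}{1+\varepsilon}$. Put $W'=W+\{0,\dots,d\}$ and $A=\sum_{k\in W'}a_k$. Then $A\ge\frac12(1+\sum_{\nu\le d}\alpha_\nu)S_W$. If $S_W>(1+\varepsilon)E_*$, this gives $A\ge(1+\varepsilon/2)L$, and hence
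$$S_W\le2A\le C\big(A-(1+\tfrac\varepsilon4)L\big)\le C\Big[\big(T_{W'}-(1+\tfrac\varepsilon8)L\big)^++\big(\xi_{W'}-\tfrac\varepsilon8L\big)^+\Big]$$
with $C=C(\varepsilon)$. Apply (a) and (b) with $\varepsilon/8$ and $(d+1)N$. With the resulting weights, set $\omega_k'=C\sum_{i=0}^d(\beta_{k+i}+\omega_{k+i})$ for $k\le n$. ∎

### The lower bound $\alpha\ell^2/L$

By passing to subsequences we may assume $\gamma=O(\ell^2/L)$. Put $t=(1+\varepsilon)^2L/\ell$. Lemmas 5(a) and 7(a), for singletons, give
$$\mathbb E\sum_{k\le2n}\theta_k\mathbf 1\{\theta_k>t\}\le\frac{O(\gamma nP)}{\psi(\ell/(1+\varepsilon))}=o(nP).$$
Also $\mathbb E\sum_{k\le2n}\theta_k\ge\mathcal E\sum_{\nu\le n}\alpha_\nu=(\alpha-o(1))nP$. By concavity of the logarithm,
$$H\ge(\alpha-o(1))\,nP\,\frac{\log(1+t)}t.$$
Use (9) and let $\varepsilon\to0$.

### The lower bound $F(E_*)/E_*$

Put $E=(1+\varepsilon)E_*$ and $\Sigma(s)=\sum_\nu\min(\alpha_\nu E,s)$. For $s\ge\varepsilon$, the weights $w_\nu=\min(1,\alpha_\nu E/s)$ have sum at most
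$$N:=\lceil F(E)/\log(1+\varepsilon)\rceil=o(L).$$
A vector in $[0,1]^n$ with sum at most $N$ is a convex combination of indicators of sets of size at most $N$. Lemma 7(c) and convexity therefore give, for every $k$,
$$\mathbb E\Big(\sum_jw_{k-j}X_j^2-E\Big)^+\le\sum_{j\le n}w_{k-j}\,\omega_j' .$$
Moreover $\min(\theta_k,s)\ge\frac sE\min\big(\sum_jw_{k-j}X_j^2,\,E\big)$. Summing over $k$ yields, uniformly in $s\ge\varepsilon$,
$$\mathbb E\sum_k\min(\theta_k,s)\ge\frac{\Sigma(s)}E\Big(\mathcal E-\sum_j\omega_j'\Big)=(1-o(1))\,nP\,\frac{\Sigma(s)}E .$$

Now $\log(1+\theta)=\int_0^\infty\min(\theta,s)(1+s)^{-2}\,ds$. The probability measure $(1+s)^{-2}ds$ gives mass $1/(1+\varepsilon)$ to $[\varepsilon,\infty)$, and $\Sigma$ is nondecreasing. So $\int_\varepsilon^\infty\Sigma(s)(1+s)^{-2}ds\ge F(E)/(1+\varepsilon)$, and
$$H\ge(1-o(1))\,nP\,\frac{F(E_*)}{(1+\varepsilon)^2E_*}.$$
Use (9) and let $\varepsilon\to0$. This completes the proof of Theorem 1. ∎

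## 5. The converse in Theorem 2

The profile is now nonincreasing. By (2), Theorem 1 already gives the converse if the profile has finite support. It also gives it along sequences on which $F(E_*)/\ell^2\to\infty$. Passing to subsequences, we may assume
$$\alpha_\nu>0\ \text{ for all }\nu\ge1,\qquad F(E_*)=O(\ell^2).$$
By (7), $\gamma=O(\ell^2/L)$. We keep the code fixed in Section 4.

Take $\mathcal X$ from Lemma 4(b). Fix $d$ so large that $\sum_{\nu\le d}\alpha_\nu\ge(1-\varepsilon)\alpha$ and
$$\Gamma_m(x)\le(1+\varepsilon)\frac{m+d-1}{\mu(x)}\qquad(m\ge1,\ x\in\mathcal X).\tag{10}$$
This is possible because $\Gamma_m(x)/m\to1/\mu(x)$. Write $F_d(E)=\sum_{\nu>d}\log(1+\alpha_\nu E)$.

### Step 1. Windows

Let $\theta'$ be the heat produced by inputs with $X_j^2<L/\ell^2$. Then $\theta_k'\le\alpha L/\ell^2$, so concavity gives $\theta'_k\le O(L/\ell^3)\log(1+\theta_k)$. The expected energy of these inputs is therefore
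$$\alpha^{-1}\,\mathbb E\sum_k\theta'_k=O(L/\ell^3)\,H=o(nP).$$

Put $G=\lceil\ell^3\rceil$. Partition the integers into intervals of length $N=G\lceil\ell\rceil$, and call the last $G$ slots of each its *guard*. By averaging, choose the offset so that the guards hold expected energy at most $nP/\ell$. A *window* is the positive part of an interval that meets $[1,n]$. Every window lies in $[1,2n]$.

Set $p_j=X_j^2$ if $X_j^2\ge L/\ell^2$ and $j$ is not in a guard, and set $p_j=0$ otherwise. For a window $W$ define
$$p^W=p\mathbf 1_W,\quad E_W=|p^W|,\quad\theta^W=\theta[p^W],\quad I_W=\operatorname{supp}p^W+\{1,\dots,d\}\subset W,\quad h_W=|I_W|.$$
Then $\mathbb E\sum_WE_W=(1-o(1))nP$.

### Step 2. Discarding atypical windows

For $k\in W$ define the remaining budget
$$r_k=\Big((1+\varepsilon)L-\tfrac12\sum_{j\in W,\,j<k}Y_j^2\Big)^+ .$$
Call $k$ *overheated* if $\theta_k>(1+\varepsilon)r_k/\ell$. This event is determined by the past. We have the telescoping identity
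$$(T_W-(1+\varepsilon)L)^+=\sum_{k\in W}(Y_k^2/2-r_k)^+.$$
Lemmas 5(a) and 7(a) thus give
$$\mathbb E\sum_{k\text{ overheated}}\theta_k\le\frac{O(\gamma nP)}{\psi(\ell/(1+\varepsilon))}=o(nP).\tag{11}$$

Discard the following windows, in order. In each case the expected discarded energy is $o(nP)$.

1. Those with $E_W>(1+\varepsilon)E_*$. Use Lemma 7(c). All remaining windows have $E_W\le4L$.
2. Those with $\xi_W>2\varepsilon L$. By Lemma 7(b), their expected number is $o(nP/L)$.
3. Those in which the sum of $\theta_k$ over overheated slots exceeds $\varepsilon\alpha E_W$. Use (11).
4. In the case without feedback only, those with $\mathbb P(T_W\ge(1+2\varepsilon)L\mid M)>L^{-1+\varepsilon}$. By Lemma 7(a), their expected number is $O(\gamma nPL^{-\varepsilon})=o(nP/L)$.

Call a remaining window *good* if $E_W>0$. Then
$$\mathbb E\sum_{W\text{ good}}E_W=(1-o(1))nP.\tag{12}$$
For good $W$ put $x_W=(1-7\varepsilon)E_W/E_*\in(0,1)$. Steps 3 and 4 show that
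$$h_W\ge(1-3\varepsilon)\,\ell\,\mu_\bullet(x_W).\tag{13}$$

### Step 3. Proof of (13) with feedback

Let $t_k=\theta_k^W$ if $k\in I_W$ and $k$ is not overheated, and let $t_k=0$ otherwise. By the choice of $d$ and rule 3,
$$(1-2\varepsilon)\alpha E_W\le\sum_kt_k\le\alpha E_W.$$
Put $\rho_k=(1+3\varepsilon)L-\kappa\sum_{j\le k}t_j$, which is positive by rule 1.

Summing over $j\in W$ with $j<k$, we have $\sum\theta_j^W\le\alpha\sum p_j$, and hence $\sum a_j\ge\kappa\sum t_j$. Since $\xi_W\le2\varepsilon L$, this gives $r_k\le\rho_{k-1}$. Therefore
$$\rho_k\ge\big(1-(1+\varepsilon)\kappa/\ell\big)\rho_{k-1}\qquad(k\in I_W),$$
while $\rho$ does not change at other slots. Comparing its final and initial values gives
$$\big(1-(1+\varepsilon)\kappa/\ell\big)^{h_W}\le1-\frac{1-2\varepsilon}{1+3\varepsilon}\cdot\frac{E_W}{E_*}\le1-x_W .$$
So for small $P$,
$$h_W\ge(1-2\varepsilon)\,\ell\,\mu_{\rm FB}(x_W).\tag{14}$$
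This also holds for codes without feedback.

### Step 4. Proof of (13) without feedback

Given $M$, the outputs in $W$ are independent Gaussians. Apply rule 4 and Lemma 5(c) with $a=(1+2\varepsilon)L/(1-\varepsilon)$. For small $P$ there is $s>0$ with
$$s(1+5\varepsilon)L-\sum_{k\in W}g\big(sX_k^2,\,s(1+\theta_k)\big)\ge(1-2\varepsilon)\ell .$$
In particular $s<1$.

Put $q=sp^W$. By monotonicity of $g$, the displayed sum dominates the terms of $\Lambda(q)$ with $k\in W$. After the end of $W$ we have $\theta_k^W\le4L\alpha_G=o(1)$, because $G\log(1+4L\alpha_G)\le F(4L)=O(\ell^2)$. Since $g(0,t)\le t$ for $t\le1/2$, the remaining terms of $\Lambda(q)$ sum to at most $sE_W\sum_{\nu>G}\alpha_\nu\le s\varepsilon L$.

With $y=E_W/((1+6\varepsilon)E_*)<1$, we conclude that
$$\frac{(1+\alpha)|q|}{2y}-\Lambda(q)=s(1+6\varepsilon)L-\Lambda(q)\ge(1-2\varepsilon)\ell .\tag{15}$$
Note that $x_W\le(1-\varepsilon)y$. If $y<x_0$, then $\mu(x_W)\le(1+\varepsilon)\mu_{\rm FB}(x_W)$, and (13) follows from (14).

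Otherwise let $x$ be the largest point of $\mathcal X$ not exceeding $y$, so that $x\ge x_W$. Split $\operatorname{supp}q$ into clusters wherever consecutive elements differ by more than $d$. If the $i$-th cluster spans $m_i$ slots, then $h_W=\sum_i(m_i+d-1)$. By (15), superadditivity of $\Lambda$, and (10),
$$(1-2\varepsilon)\ell\le\sum_i\Gamma_{m_i}(x)\le\frac{(1+\varepsilon)h_W}{\mu(x)} .$$
Since $\mu$ is nondecreasing, (13) follows.

### Step 5. The loss from one window

We claim that, uniformly over good windows,
$$\sum_k\log(1+\theta_k^W)\ge(1-o(1))\big(F_d(E_W)+h_W\ell\big).\tag{16}$$
Write $E=E_W$, $h=h_W\ge d$, $f_\nu=\log(1+\alpha_\nu E)$ and $V=h\lceil\sqrt\ell\rceil$. Let $j^*$ be the last element of $\operatorname{supp}p^W$. We split the slots into three disjoint sets.

* On $I_W$ we have $\theta_k^W\ge\alpha_dL/\ell^2$. These slots contribute at least $h(\ell-O(\log\ell))$.
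* At $k=j^*+\nu$ with $d<\nu\le d+V$, we have $\theta_k^W\ge\alpha_\nu E/(4\ell^2)$. These slots contribute at least $\sum_{\nu=d+1}^{d+V}f_\nu-V\log(4\ell^2)$.
* Elsewhere use Jensen's inequality, $\log(1+\theta^W_k)\ge\sum_j(p^W_j/E)f_{k-j}$. Only $h+V$ slots have been excluded, and $(f_\nu)_{\nu\ge1}$ is nonincreasing. So these slots contribute at least $\sum_{\nu>h+V}f_\nu$.

The terms of $F_d(E)$ not counted are those with $d+V<\nu\le h+V$. Their sum is at most
$$hf_{d+V}\le hF_d(E)/V\le F_d(E)/\sqrt\ell.$$
Also $V\log(4\ell^2)=o(h\ell)$. This proves (16).

### Step 6. Adding the losses

Fix a slot $k$. Let $u=\theta_k^W$ if $k$ lies in a good window $W$, and let $u=0$ otherwise. Let $v$ be the sum of $\theta_k^{W'}$ over all other good windows $W'$. Because of the guards,
$$v\le\sum_{i\ge1}4L\alpha_{iG}\le e^{F(4L)/G}-1=o(1).$$
Here we used $\sum_i\log(1+4L\alpha_{iG})\le F(4L)/G$, which follows from monotonicity.

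Next,
$$\log(1+u+v)-\log(1+u)\ge\frac v{1+u+v}\ge v\big(1-\log(1+u+v)\big).$$
Since $u+v\le\theta_k$, it follows that
$$\sum_{W\text{ good}}\log(1+\theta_k^W)\le\log(1+u)+v\le(1+v)\log(1+\theta_k).$$

Sum over $k$, take expectations, and apply (16), (13) and (12):
$$H\ge(1-o(1))(1-3\varepsilon)(1-7\varepsilon)\,nP\,\inf_{0<x<1}\frac{F_d(xE_*)+\ell^2\mu_\bullet(x)}{xE_*}.$$
For $x$ in the finite set $\mathcal X$, we have $F(xE_*)-F_d(xE_*)=O(\ell)=o(\ell^2\mu_\bullet(x))$. By Lemma 4(b), the infimum is therefore at least $(1-\varepsilon-o(1))\Phi_\bullet$.

By (9), $H\le(\Delta_\bullet+L^{-2})nP$. Letting $\varepsilon\to0$ gives $\Delta_\bullet\ge(1-o(1))\Phi_\bullet$. Together with (7), this proves Theorem 2. ∎
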